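\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GG}{\mathfrak G}
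\newcommand{\TT}{\mathfrak T}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\tG}{\widetilde{\mathfrak G}}
\newcommand{\NN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\bb}{\mathscr B}
\newcommand{\oo}{\mathcal O}
\newcommand{\kk}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\sS}{\mathscr S}
\newcommand{\red}{\mathrm{red}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\git}{/\!\!/}
\newcommand{\sHom}{\mathscr H\!\mathit{om}}
\newcommand{\sExt}{\mathscr E\!\mathit{xt}}

\begin{document}

\title{The double Grothendieck--Springer resolution\\ and Cohen--Macaulay sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex reductive Lie algebra with Cartan subalgebra $\ft$. Ginzburg asked whether the reduced fiber product $\YY$ of $\g\times\g$ and $\ft\times\ft$ over $(\g\times\g)\git G$ is normal, and whether it is Cohen--Macaulay. We show that $\YY$ is normal only for abelian $\g$, and that it is Cohen--Macaulay exactly when every simple factor of $\g$ is $\fsl_2$. In contrast with the isospectral commuting variety, even the normalization of $\YY$ fails to be Cohen--Macaulay for every simple $\g$ of rank at least $12$.

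The expected properties reappear after a shift by $\rho$. For every $\g$, the half-canonical bundle on the double Grothendieck--Springer resolution has no higher cohomology, and its direct image is a self-dual Cohen--Macaulay sheaf of rank one. We deduce this from a theorem of Davis and Vilonen on Hodge modules. The argument also produces such a sheaf on the null cone of any number of copies of $\g$, and it proves the positivity of a two-parameter analogue of weight multiplicity.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Notation}
All varieties are over $\C$. We write $\kk_X$ for the canonical bundle of a smooth variety $X$. For any variety $X$, we write $X_\norm$ for the disjoint union of the normalizations of its irreducible components.

Let $\g$ be a reductive Lie algebra, and let $G$ be a product of a torus and a simply connected semisimple group, with Lie algebra $\g$. Fix a maximal torus and a Borel subgroup $T\subset B$, with Lie algebras $\ft\subset\fb$. Put $\fn=[\fb,\fb]$ and $\bb=G/B$. The image of $x\in\fb$ in $\fb/\fn=\ft$ is denoted by $\bar x$, and the set of regular elements of $\ft$ by $\ft^r$.

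Let $W$ be the Weyl group, $R$ the root system, and $\ell$ the rank of $[\g,\g]$. The set $R^+$ of positive roots consists of the weights of $\g/\fb$. Put $N=\#R^+$ and $2\rho=\sum_{\alpha\in R^+}\alpha$. A character $\lambda$ of $T$ gives a line bundle $\LL_\lambda=G\times_B\C_\lambda$ on $\bb$, which is globally generated if $\lambda$ is dominant. One has $\kk_\bb=\LL_{-2\rho}$. We also write $\LL_\lambda$ for the pull-back of this bundle to any variety over $\bb$.

\subsection{Ginzburg's question}\label{question}
The variety $\g\times_{\g\git G}\ft$ is a normal complete intersection, resolved by $G\times_B\fb$. This paper is about what remains true when one element of $\g$ is replaced by two.

Put $\GG=\g\times\g$ and $\TT=\ft\times\ft$. The \emph{double Grothendieck--Springer resolution} is the projective morphism
\[
\pi:\ \tG:=G\times_B(\fb\times\fb)\longrightarrow\GG\times\TT,\qquad
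[g,x,y]\mapsto(\Ad g(x),\,\Ad g(y),\,\bar x,\,\bar y).
\]
Its image $\YY_1$ lies in the variety
\[
\YY:=[\GG\times_{\GG\git G}\TT]_\red .
\]
The group $W$ acts on $\YY$ through the factor $\TT$, and we put $\YY_w=w(\YY_1)$. The image of $\tG$ in $\GG$ is the variety $\GG^\fb$ of pairs that lie in a common Borel subalgebra. For $\g=\mathfrak{gl}_n$, these are the simultaneously triangularizable pairs of matrices.

The part of $\YY$ that lies over commuting pairs is the isospectral commuting variety. Ginzburg used $\tG$ to prove that its normalization is Gorenstein, so that the normalization of the commuting variety is Cohen--Macaulay \cite[\S1.3]{Gi}. Sempliner and Yang \cite{SY} have since proved that the commuting scheme itself is normal and Cohen--Macaulay. Ginzburg also asked whether $\YY$ is normal, and whether it is Cohen--Macaulay \cite[Question 3.1.2]{Gi}.

\subsection{Main results}
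The first theorem answers both parts of the question.

\begin{thm}[\S\ref{pfA}]\label{A}
\textup{(i)} The varieties $\YY_w$, $w\in W$, are pairwise distinct, and they are the irreducible components of $\YY$. The variety $\YY$ is normal if and only if $\g$ is abelian.

\textup{(ii)} Each of $\YY$ and $\GG^\fb$ has a local ring whose dimension exceeds its depth by at least $N-\ell$. Each is Cohen--Macaulay if and only if all simple factors of $\g$ are isomorphic to $\fsl_2$.
\end{thm}

In particular, the birationality statement of \cite[Proposition 3.1.1(ii)]{Gi} has to be read with $\YY_1$ in place of $\YY$.

The failure in Theorem \ref{A} comes from the way the components of $\YY$ meet. Ginzburg's theorem suggests that it might disappear on passing to the normalization. This is not the case.

\begin{thm}[\S\ref{pfB}]\label{B}
Let $a,b\geq2$ be integers with $ab>a+b$. Assume that the Dynkin diagram of $\g$ has a subdiagram of type $A_{2ab-1}$. Then
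\[
H^{ab-a-b}(\tG,\oo_{\tG})\neq0,
\]
and $\YY_\norm$ is not Cohen--Macaulay. In particular, $\YY_\norm$ is not Cohen--Macaulay for $\g=\fsl_n$ with $n\geq12$, nor for any simple $\g$ of rank at least $12$.
\end{thm}

The canonical bundle of $G\times_B\fb$ is trivial, whereas $\kk_{\tG}=\LL_{2\rho}$. So the structure sheaf of $G\times_B\fb$ has a second possible counterpart on $\tG$, namely the square root $\LL_\rho$ of the canonical bundle. This one behaves well for every $\g$.

\begin{defn}\label{sd}
Let $X$ be a closed subvariety of pure codimension $c$ in a vector space $V$. A coherent sheaf $\sS$ on $X$ is a \emph{self-dual Cohen--Macaulay sheaf} if $\sExt^i_V(\sS,\oo_V)=0$ for $i\neq c$ and $\sExt^c_V(\sS,\oo_V)\cong\sS$.
\end{defn}

Such a sheaf is maximal Cohen--Macaulay on $X$, by local duality.

\begin{thm}[\S\ref{pfC}]\label{C}
For any reductive $\g$, the following hold.

\textup{(i)} $H^i(\tG,\LL_\lambda)=0$ for all $i>0$ and all regular dominant $\lambda$.

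\textup{(ii)} The sheaf $\sS:=\pi_*\LL_\rho$ is a self-dual Cohen--Macaulay sheaf of rank one on $\YY_1$. So is its direct image on $\GG^\fb$.

\textup{(iii)} The module $\Gamma(\YY_1,\sS)$ is free over $\C[\TT]$.
\end{thm}

Part (i) applies to $\lambda=c\rho$ for all $c\geq1$, and Theorem \ref{B} shows that the bound on $c$ cannot be lowered in general.

\subsection{Null cones}\label{nullsec}
Theorem \ref{C} is a case of a more general statement. Let $E$ be a finite dimensional $G$-module and $E'\subset E$ a $B$-submodule, with annihilator $E'^\perp\subset E^*$. For $k\geq0$, put
\[
V=E\oplus E^*\oplus\g^{\oplus k},\qquad
\Lambda=G\times_B\big(E'\oplus E'^\perp\oplus\fn^{\oplus k}\big).
\]
The action of $G$ gives a projective morphism $p:\Lambda\to V$. Let $\delta$ be the weight of $\det(E/E')$, and put $\vartheta=\LL_{\delta+(k-1)\rho}$.

\begin{thm}[\S\ref{pfD}]\label{D}
One has $\vartheta^{\otimes2}\cong\kk_\Lambda$, and
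\[
H^i(\Lambda,\ \vartheta\otimes\LL_\lambda)=0\qquad\text{for all $i>0$ and all dominant $\lambda$.}
\]
If $p$ is generically finite onto its image, then $p_*\vartheta$ is a self-dual Cohen--Macaulay sheaf on $p(\Lambda)$, of rank equal to the degree of $p$.
\end{thm}

Let $\tau$ be a generic cocharacter of $T$ such that $\fn=\g^{>0}$. Here and below, a superscript $>0$ denotes the sum of the weight spaces on which $\tau$ is positive. By the Hilbert--Mumford criterion, every irreducible component of the null cone of $V$ has the form $G\cdot V^{>0}$ for some such $\tau$.

\begin{cor}[\S\ref{pfcor}]\label{null}
If the map $G\times_BV^{>0}\to G\cdot V^{>0}$ is generically finite of degree $e$, then $G\cdot V^{>0}$ carries a $G$-equivariant sheaf of rank $e$ that is self-dual Cohen--Macaulay. In particular, for every $d\geq1$, the null cone $\NN_d\subset\g^{\oplus d}$ carries such a sheaf of rank one.
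\end{cor}

\subsection{Characters}
Put $\tN_d=G\times_B\fn^{\oplus d}$. Define polynomials $P_{q,t}(\gamma)$ by
\[
\prod_{\alpha\in R^+}\frac1{(1-qe^\alpha)(1-te^\alpha)}=\sum_\gamma P_{q,t}(\gamma)\,e^\gamma .
\]
For dominant weights $\lambda,\mu$, put
\[
m_\mu^\lambda(q,t)=\sum_{w\in W}\sign(w)\,P_{q,t}\big(w(\mu+\rho)-\lambda-\rho\big).
\]
At $t=0$, this is Lusztig's $q$-analogue of weight multiplicity.

\begin{cor}[\S\ref{pfcor}]\label{char}
\textup{(i)} If $\lambda$ is regular, then $m_\mu^\lambda(q,t)$ has nonnegative coefficients.

\textup{(ii)} The Hilbert series of $\Gamma(\tN_2,\LL_\rho)$ equals $h(q)/(1-q)^{3N}$, where $h$ is a palindromic polynomial of degree $N$ with nonnegative coefficients and $h(0)=2^N$.
\end{cor}

\subsection{Relation to earlier work}
The component $\YY_1$ was studied by Charbonnel and Zaiter \cite{CZ}. They showed that $\tG\to\GG^\fb$ is birational, and they noted the reducibility of a fiber product closely related to $\YY$. They also proved that $\YY_1$ is normal, resp.\ Cohen--Macaulay, if and only if $\NN_2$ is. Vilonen and Xue \cite{VX} showed that the null cones $\NN_d$ are in general not normal and do not have rational singularities. Theorem \ref{B} is a negative result of the same kind. It concerns the normalization, uses only two copies of $\g$, and gives nonzero cohomology in degrees that grow with the rank. Its proof uses the Koszul complex technique of \cite{We}.

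The simplicial complex in the proof of Theorem \ref{A} is, in type $A$, the complex of acyclic directed graphs. Its homotopy type in that case was found by Bj\"orner and Welker \cite{BW}.

For $E=0$ and $k=1$, the vanishing in Theorem \ref{D} is the classical one on $T^*\bb$, see \cite{He}, \cite{Br}. The deep input in the general case is the theorem of Davis and Vilonen \cite{DV} recalled in \S\ref{hodge}. They themselves used it to obtain vanishing theorems for coherent sheaves, and our proof is a short application of their method. The description of $\tG$ as a conormal bundle is due to Ginzburg \cite[\S3.2]{Gi}. We also follow \cite[\S4.5]{Gi} in deducing the Cohen--Macaulay property from vanishing and self-duality.

Our results are more limited in scope than those of \cite{Gi} and \cite{SY}. They settle the question of \S\ref{question}, but they say nothing new about the commuting scheme. We also do not decide whether $\YY_\norm$ is Cohen--Macaulay for the finitely many simple Lie algebras not covered by Theorem \ref{B}.

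\subsection{Layout of the paper}
In Section \ref{s2} we describe $\YY$ over the regular semisimple locus and prove Theorem \ref{A}. In Section \ref{s3} we pass to a Levi subalgebra and prove Theorem \ref{B}. Section \ref{s4} contains the Hodge theoretic argument and its consequences.

\section{The variety $\YY$}\label{s2}

\subsection{Components}\label{comp}
We use three facts about invariants of pairs, see \cite[Lemma 6.1.1]{Gi}, its proof, and \cite{Jo}.
\begin{itemize}
\item A point of $\GG$ has the same image in $\GG\git G$ as some point of $\TT$ if and only if it lies in $\GG^\fb$.
\item For $x,y\in\fb$, the pairs $(x,y)$ and $(\bar x,\bar y)$ have the same image in $\GG\git G$.
\item Two points of $\TT$ have the same image in $\GG\git G$ if and only if they are $W$-conjugate.
\end{itemize}
Together they show that $\YY=\bigcup_w\YY_w$. Each $\YY_w$ is closed and irreducible, and each contains the origin.

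\subsection{A local model}
Let $\YY^{rs}\subset\YY$ and $\GG^{\fb,rs}\subset\GG^\fb$ be the open subsets where the first element $x$ is regular semisimple. Put
\[
\Sigma=\bigcup_{w\in W}w(\fn)\ \subset\ \bigoplus_{\alpha\in R}\g_\alpha .
\]
This is a union of coordinate subspaces, which we give the reduced structure.

\begin{lem}\label{model}
The map $[g,t_1,t_2,z]\mapsto(\Ad g(t_1),\,\Ad g(t_2+z),\,t_1,\,t_2)$ is an isomorphism
\[
G\times_T(\ft^r\times\ft\times\Sigma)\ \xrightarrow{\ \sim\ }\ \YY^{rs}.
\]
It takes $G\times_T(\ft^r\times\ft\times w(\fn))$ onto $\YY_w\cap\YY^{rs}$. The projection $\YY^{rs}\to\GG^{\fb,rs}$ is an \'etale covering of degree $\#W$.
\end{lem}

\begin{proof}
The variety of pairs $(x,t_1)$, with $t_1\in\ft^r$ and $x$ conjugate to $t_1$, is isomorphic to $G/T\times\ft^r$. Hence $\YY^{rs}=G\times_TS$, where $S\subset\YY^{rs}$ is given by the equation $x=t_1$. The scheme $S$ is reduced, because $\YY^{rs}$ is.

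Let $(t_1,y,t_1,t_2)\in S$. By \S\ref{comp}, the elements $t_1$ and $y$ lie in a common Borel subalgebra. Since $t_1\in\ft^r$, this subalgebra is $w(\fb)$ for some $w\in W$. Write $y=s+z$ with $s\in\ft$ and $z\in w(\fn)$. By \S\ref{comp} again, $(t_1,s)$ is $W$-conjugate to $(t_1,t_2)$. The stabilizer of $t_1$ in $W$ is trivial, so $s=t_2$. Conversely, every point $(t_1,t_2+z,t_1,t_2)$ with $t_1\in\ft^r$ and $z\in\Sigma$ lies in $S$. This proves the first claim.

If $z\in w(\fn)$, then the Borel subalgebra $w(\fb)$ and the pair $(t_1,t_2+z)$ define a point of $\tG$. Its image in $\TT$ is $w^{-1}(t_1,t_2)$. This gives the second claim.

Finally, the base change of $\GG^{\fb,rs}$ along the \'etale covering $\ft^r\to\ft^r/W$ is
\[
G\times_T\Big(\ft^r\times\bigcup\nolimits_w w(\fb)\Big).
\]
By the first claim, this is $\YY^{rs}$.
\end{proof}

\begin{lem}\label{depth}
The local ring of $\Sigma$ at the origin has dimension $N$ and depth at most $\ell$.
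\end{lem}

\begin{proof}
The dimension is clear, and we may assume that $\ell>0$. The algebra $\C[\Sigma]$ is the Stanley--Reisner ring of the simplicial complex $\Delta$ whose faces are the subsets of $R$ contained in some positive system.

Let $S^{\ell-1}$ be the unit sphere in the real span of the coroots. The open hemispheres $U_\alpha=\{\xi\mid\alpha(\xi)>0\}$, $\alpha\in R$, cover this sphere. A set $F$ of roots is a face of $\Delta$ if and only if $\bigcap_{\alpha\in F}U_\alpha$ is nonempty. Each nonempty intersection is a convex subset of an open hemisphere, so it is contractible. By the nerve theorem, $\Delta$ is homotopy equivalent to $S^{\ell-1}$.

By Hochster's formula \cite[Theorem 5.3.8]{BH}, the degree zero part of the local cohomology module $H^i_{\{0\}}(\C[\Sigma])$ is $\widetilde H^{i-1}(\Delta,\C)$. This is nonzero for $i=\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{pfA}
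The varieties $\YY_w$ have the same dimension, and they are pairwise distinct by Lemma \ref{model}. So they are the irreducible components of $\YY$. They all meet at the origin, hence $\YY$ is not normal if $W$ is nontrivial. If $\g$ is abelian, then $\YY\cong\TT$. This proves (i).

By Lemma \ref{model}, both $\YY^{rs}$ and $\GG^{\fb,rs}$ are, \'etale locally, products of $\Sigma$ with a smooth variety. So the first claim of (ii) follows from Lemma \ref{depth}. If either variety is Cohen--Macaulay, we get $N=\ell$. Then every positive root is simple, and every simple factor of $\g$ is $\fsl_2$.

It remains to prove the converse. Both constructions take direct sums of Lie algebras to products of varieties, so we may assume that $\g=\fsl_2$. Then $\GG^\fb$ is an irreducible variety of dimension $5$ in $\C^6$. It is a hypersurface, hence Cohen--Macaulay.

The algebra $\C[\GG]^G$ is generated by the three scalar products, for an invariant form $\langle-,-\rangle$ on $\fsl_2$. Thus $\YY$, which has pure dimension $5$, is the zero set in $\C^8$ of the equations
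\[
\langle x,x\rangle=\langle t_1,t_1\rangle,\qquad
\langle x,y\rangle=\langle t_1,t_2\rangle,\qquad
\langle y,y\rangle=\langle t_2,t_2\rangle .
\]
They define a complete intersection. On the slice $x=t_1\neq0$, write $y=s+z_+e+z_-f$, where $s\in\ft$ and $e,f$ are root vectors. The equations become $s=t_2$ and $z_+z_-=0$. Hence the complete intersection is reduced on the dense open set where $t_1\neq0$. Being Cohen--Macaulay, it is reduced everywhere, so it equals $\YY$. \qed

\section{The normalization of $\YY$}\label{s3}

\subsection{A small resolution}\label{small}
Let $\g^r$ be the set of regular elements of $\g$. Over $\g^r$, the map $G\times_B\fb\to\g\times_{\g\git G}\ft$ is an isomorphism, see \cite[Proposition 3.1.1(i)]{Gi}. Therefore $\pi$ is a closed imbedding over the open subset of $\GG\times\TT$ where $x$ is regular. By symmetry, the same is true where $y$ is regular.

The points of $\tG$ at which neither $x$ nor $y$ is regular form the set $G\times_B(\fb\smallsetminus\g^r)^2$, of codimension at least $2$. In particular, $\pi:\tG\to\YY_1$ is birational. So $\YY_\norm$ is a disjoint union of $\#W$ copies of the affine variety
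\[
X:=\Spec\Gamma(\tG,\oo_{\tG}).
\]

The next lemma is a case of Kempf's criterion for rational singularities.

\begin{lem}\label{kempf}
If $X$ is Cohen--Macaulay, then $H^i(\tG,\oo_{\tG})=0$ for all $i>0$.
\end{lem}

\begin{proof}
Let $f:\tG\to X$ be the natural map, and let $j:U\hookrightarrow X$ be the open set where $x$ or $y$ is regular. The map $f$ is an isomorphism over $U$. The complements of $U$ and of $f^{-1}(U)$ have codimension at least $2$. Hence $f_*\kk_{\tG}=j_*\kk_U=\omega_X$, the dualizing sheaf of the normal variety $X$.

The Grauert--Riemenschneider theorem now gives $Rf_*\kk_{\tG}=\omega_X$. If $X$ is Cohen--Macaulay, then a shift of $\omega_X$ is its dualizing complex. Grothendieck duality yields
\[
Rf_*\oo_{\tG}\ \cong\ R\sHom_X(Rf_*\kk_{\tG},\,\omega_X)\ \cong\ R\sHom_X(\omega_X,\omega_X)\ \cong\ \oo_X .
\]
The lemma follows since $X$ is affine.
\end{proof}

\subsection{Passing to a Levi subalgebra}
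Let $h\in\ft$, let $L$ be its centralizer in $G$, and let $\fl$ be the Lie algebra of $L$. The root system $R_\fl$ of $\fl$ is \emph{not} assumed to be spanned by simple roots of $\g$. The group $B_L=B\cap L$ is a Borel subgroup of $L$, with Lie algebra $\fb_L=\fb\cap\fl$. For a rational $B_L$-module $M$, write $H^i(L/B_L,M)$ for the cohomology of the associated sheaf.

Consider the $B$-invariant polynomial
\[
\phi(x)=\prod_{\alpha\in R\smallsetminus R_\fl}\alpha(\bar x),\qquad x\in\fb.
\]
Let $\fb^\circ\subset\fb$ and $\fb_L^\circ\subset\fb_L$ be the open sets where $\phi\neq0$.

\begin{lem}\label{slice}
The action map $B\times_{B_L}\fb_L^\circ\to\fb^\circ$ is an isomorphism.
\end{lem}

\begin{proof}
For $x\in\fb^\circ$, the centralizer of $\bar x$ in $G$ is connected and its Lie algebra lies in $\fl$. So this centralizer is contained in $L$.

After conjugating $x$ by an element of $B$, we may assume that its semisimple part is $\bar x$. Then $x$ commutes with $\bar x$, so $x\in\fb_L^\circ$. This proves surjectivity.

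Next, suppose that $x$ and $x'=\Ad u(x)$ both lie in $\fb_L^\circ$, where $u\in B$. After conjugating each of them by an element of $B_L$, we may assume that both have semisimple part $\bar x$. Then $u$ centralizes $\bar x$, so $u\in B_L$. This proves injectivity. A bijective morphism of smooth irreducible complex varieties is an isomorphism.
\end{proof}

\begin{prop}\label{levi}
Let $U$ be a direct summand of the $B_L$-module $\fb$. If $H^i(L/B_L,\C[U])\neq0$, then $H^i(\tG,\oo_{\tG})\neq0$.
\end{prop}

\begin{proof}
The polynomial $\phi$, applied to $x$, defines a regular function on $\tG$. Its nonvanishing locus is $\tG^\circ=G\times_B(\fb^\circ\times\fb)$. So $H^i(\tG^\circ,\oo)$ is a localization of $H^i(\tG,\oo)$, and it suffices to show that the former is nonzero.

By Lemma \ref{slice}, we have $\tG^\circ=G\times_{B_L}(\fb_L^\circ\times\fb)$. The varieties $\fb_L^\circ\times\fb$ and $G/L$ are affine. Therefore
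\[
H^i(\tG^\circ,\oo)\ =\ \Ind_L^G\,H^i\big(L/B_L,\ \C[\fb_L^\circ]\otimes\C[\fb]\big).
\]
The point $h\in\fb_L^\circ$ is fixed by $B_L$, so evaluation at $h$ splits the inclusion of $B_L$-modules $\C\subset\C[\fb_L^\circ]$. Also, $\C[U]$ is a direct summand of $\C[\fb]$. Hence $\Ind_L^GH^i(L/B_L,\C[U])$ is a direct summand of $H^i(\tG^\circ,\oo)$. This summand is nonzero, because every irreducible representation of the reductive group $L$ occurs in some representation of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{pfB}
Put $n=2ab$. The given subdiagram determines a subalgebra $\fsl_n\subset\g$. Choose a basis $e_1,\dots,e_n$ of $\C^n$ in which $\ft\cap\fsl_n$ is diagonal and $\fb\cap\fsl_n$ is upper triangular.

We distribute the basis vectors among $b$ subspaces $P_1,\dots,P_b$ of dimension $a$ and $a$ subspaces $Q_1,\dots,Q_a$ of dimension $b$. To do this, cut the list $e_1,\dots,e_n$ into four consecutive segments and assign them as follows:
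\begin{enumerate}
\item $b(a-1)$ vectors, of which $a-1$ go to each $P_i$;
\item $a$ vectors, of which one goes to each $Q_j$;
\item $b$ vectors, of which one goes to each $P_i$;
\item $a(b-1)$ vectors, of which $b-1$ go to each $Q_j$.
\end{enumerate}
Put $\fl=\ft+\sum_i\fsl(P_i)+\sum_j\fsl(Q_j)$. This is a Levi subalgebra of the Levi subalgebra $\ft+\fsl_n$, so it is the centralizer of some $h\in\ft$. The group $B_L$ preserves the hyperplane $P_i'\subset P_i$ spanned by the vectors from the first segment. It also preserves the line $Q_j'\subset Q_j$ spanned by the vector from the second segment.

Consider the $L$-submodule
\[
M=\bigoplus_{i,j}\Hom(Q_j,P_i)\ \subset\ \g,
\]
and put $U=M\cap\fb$. The space $M$ is a sum of root spaces. An $L$-stable complement of $M$ in $\g$ is the sum of $\ft$ and the remaining root spaces. Hence $U$ is a direct summand of the $B_L$-module $\fb$.

Every basis vector of $P_i$ precedes every basis vector of $Q_j$, with one exception: the last vector of $P_i$ comes after the first vector of $Q_j$. Therefore
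\[
M/U=\bigoplus_{i,j}\Hom(Q_j',\,P_i/P_i')
\]
is a sum of $ab$ one-dimensional $B_L$-modules. We index them by the edges of the complete bipartite graph with vertices $P_1,\dots,P_b$ and $Q_1,\dots,Q_a$.

The $B_L$-module $\C[U]$ has a Koszul resolution with terms $\wedge^k(M/U)^*\otimes\C[M]$. Since $\C[M]$ is an $L$-module, we obtain a spectral sequence
\begin{equation}\label{ss}
E_1^{-k,s}=H^s\big(L/B_L,\ \wedge^k(M/U)^*\big)\otimes\C[M]\ \Longrightarrow\ H^{s-k}(L/B_L,\,\C[U]).
\end{equation}

To compute its first page, use the projection
\[
L/B_L\ \longrightarrow\ \prod_i\PP(P_i^*)\times\prod_j\PP(Q_j)\ =\ (\PP^{a-1})^b\times(\PP^{b-1})^a .
\]
Its fibers are flag varieties, so pull-back preserves the cohomology of line bundles. The summand of $(M/U)^*$ attached to an edge gives the pull-back of $\oo(-1)\boxtimes\oo(-1)$ from the two factors at the ends of that edge. Thus $\wedge^k(M/U)^*$ gives the direct sum, over all sets $F$ of $k$ edges, of the pull-backs of the bundles
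\[
\boxtimes_v\ \oo(-\deg_Fv).
\]
Here $v$ runs over the vertices, and $\deg_Fv$ is the number of edges of $F$ at $v$.

The vertex $P_i$ has valence $a$, and $\oo(-m)$ is acyclic on $\PP^{a-1}$ for $0<m<a$. The same holds for $Q_j$, with $b$ in place of $a$. So $F$ contributes to \eqref{ss} only if, at each vertex, it contains either all of the edges or none. The graph is connected, so $F$ is then empty or the set of all edges.

The empty set contributes $\C[M]$ at $(k,s)=(0,0)$. The full set gives the canonical bundle of the product of projective spaces. It contributes a copy of $\C[M]$ at
\[
k=ab,\qquad s=b(a-1)+a(b-1),
\]
in total degree $s-k=ab-a-b\geq1$. The differentials of \eqref{ss} decrease $k$ and increase the total degree by one, so they all vanish. Hence $H^{ab-a-b}(L/B_L,\C[U])\neq0$.

Proposition \ref{levi} gives $H^{ab-a-b}(\tG,\oo_{\tG})\neq0$, and Lemma \ref{kempf} shows that $\YY_\norm$ is not Cohen--Macaulay. For the last claim take $(a,b)=(2,3)$. Every connected Dynkin diagram of rank at least $12$ has a subdiagram of type $A_{11}$. \qed

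\section{The half-canonical bundle}\label{s4}

\subsection{Hodge modules on flag varieties}\label{hodge}
We use left $\mathscr D$-modules. The indexing of the Hodge filtration $F_\bullet$ will matter only up to a shift.

Let $i:Y\hookrightarrow X$ be a closed imbedding of smooth varieties, with normal bundle $\mathscr N$. The $\mathscr D$-module direct image $\mathcal M$ of $\oo_Y$ underlies a pure Hodge module. Its Hodge filtration is the filtration by order in the normal directions, so that
\begin{equation}\label{gr}
\gr^F\mathcal M\ \cong\ i_*(\Sym\mathscr N\otimes\det\mathscr N)
\end{equation}
as $\oo_X$-modules. If $X$ is Zariski open in a smooth variety $\overline X$, then $\mathcal M$ is the restriction of a pure Hodge module on $\overline X$, namely the intersection cohomology module of the closure of $Y$. For these facts see \cite{Sa}, and also \cite[\S\S2.2, 2.5]{Gi}.

The following is the case of an integral twist in the vanishing theorem of Davis and Vilonen.

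\begin{thm}[\cite{DV}]\label{DV}
Let $\mathcal M$ be a mixed Hodge module on the flag variety of a connected reductive group. Let $\mu$ be a weight such that $\mu+\rho$ is dominant, not necessarily regular. Then $H^i(F_m\mathcal M\otimes\LL_\mu)=0$ for all $i>0$ and all $m$.
\end{thm}

We need a version with an extra affine factor.

\begin{prop}\label{affine}
Let $E$ be a finite dimensional vector space, and let $Y\subset\bb\times E$ be a smooth irreducible closed subvariety with normal bundle $\mathscr N$. If $\mu+\rho$ is dominant, then
\[
H^i(Y,\ \Sym\mathscr N\otimes\det\mathscr N\otimes\LL_\mu)=0\qquad\text{for all } i>0.
\]
\end{prop}

\begin{proof}
Choose a basis of $E$ and imbed $\bb\times E$ in $\overline X=\bb\times(\PP^1)^{\dim E}$. This is the flag variety of the group $G\times(SL_2)^{\dim E}$. Let $D$ be the reduced divisor $\overline X\smallsetminus(\bb\times E)$. Let $\mathcal M$ be the Hodge module on $\bb\times E$ attached to $Y$, and let $\overline{\mathcal M}$ be a Hodge module on $\overline X$ that extends it.

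The sheaf $F_m\overline{\mathcal M}$ is coherent, and cohomology commutes with direct limits. Hence
\[
H^i(\bb\times E,\ F_m\mathcal M\otimes\LL_\mu)\ =\ \varinjlim_{s\geq0}\ H^i\big(\overline X,\ F_m\overline{\mathcal M}\otimes\LL_\mu(sD)\big).
\]
We have $\LL_\mu(sD)=\LL_\mu\boxtimes\oo(s,\dots,s)$. Its weight satisfies the hypothesis of Theorem \ref{DV} for the group $G\times(SL_2)^{\dim E}$. So the displayed group vanishes for $i>0$.

The long exact sequence of cohomology gives the same vanishing for $\gr^F_m\mathcal M\otimes\LL_\mu$. Now take the sum over $m$ and use \eqref{gr}.
\end{proof}

\subsection{Duality and restriction}

\begin{lem}\label{dual}
Let $p:Z\to V$ be a proper morphism from a smooth irreducible variety to a vector space, generically finite of degree $e$ onto its image. Let $\vartheta$ be a line bundle on $Z$ such that $\vartheta^{\otimes2}\cong\kk_Z$ and $H^i(Z,\vartheta)=0$ for $i>0$. Then $p_*\vartheta$ is a self-dual Cohen--Macaulay sheaf of rank $e$ on $p(Z)$.
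\end{lem}

\begin{proof}
Since $Z$ is reduced, $p_*\vartheta$ is a sheaf on the reduced variety $p(Z)$. Its generic rank is $e$. Since $V$ is affine, the hypothesis gives $Rp_*\vartheta=p_*\vartheta$. Put $c=\dim V-\dim Z$. Grothendieck duality yields
\[
R\sHom_V(p_*\vartheta,\oo_V)\ \cong\ Rp_*(\vartheta^{-1}\otimes\kk_Z)[-c]\ \cong\ p_*\vartheta[-c].
\]
This is the condition of Definition \ref{sd}.
\end{proof}

\begin{lem}\label{restrict}
Let $\nu:Z\to A$ be a smooth morphism to a vector space, and put $Z_0=\nu^{-1}(0)$. Let $\LL$ be a line bundle on $Z$ with no higher cohomology. Then $\LL|_{Z_0}$ has no higher cohomology, and $\operatorname{Tor}_i^{\C[A]}(\Gamma(Z,\LL),\C)=0$ for $i>0$.
\end{lem}

\begin{proof}
The Koszul complex $\wedge^\bullet A^*\otimes\LL$ is a left resolution of $\LL|_{Z_0}$ by sheaves with no higher cohomology. So $R\Gamma(Z_0,\LL)$ is represented by the complex $\wedge^\bullet A^*\otimes\Gamma(Z,\LL)$, which computes the Tor groups. This complex lies in degrees $\leq0$, while $R\Gamma(Z_0,\LL)$ has cohomology only in degrees $\geq0$. Both claims follow.
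\end{proof}

\subsection{Proof of Theorem \ref{D}}\label{pfD}
For a $B$-module $U$, the canonical bundle of $G\times_BU$ is $\LL_{-2\rho-\gamma}$, where $\gamma$ is the weight of $\det U$. Let $\chi$ be the character $\det E$ of $G$. The weights of $\det E'$, $\det E'^\perp$ and $\det\fn$ are $\chi-\delta$, $-\delta$ and $-2\rho$, respectively. Thus
\[
\kk_\Lambda=\LL_{2\delta+2(k-1)\rho-\chi}.
\]
The line bundle $\LL_\chi$ is trivial, so $\kk_\Lambda\cong\vartheta^{\otimes2}$.

View $Y=G\times_BE'$ as a closed subvariety of $\bb\times E$. Imbed it further in $\bb^{k+1}\times E$, using the diagonal $\bb\to\bb^{k+1}$. The image is the transverse intersection of two smooth subvarieties: the product of the diagonal with $E$, and $\bb^k\times Y$. So its normal bundle $\mathscr N$ is the direct sum of the restrictions of their normal bundles. Using $\g/\fb\cong\fn^*$, we see that $\mathscr N$ is the pull-back to $Y$ of the bundle on $\bb$ associated with the $B$-module
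\[
(E/E')\oplus(\g/\fb)^{\oplus k}\ \cong\ \big(E'^\perp\oplus\fn^{\oplus k}\big)^*.
\]
Hence $\Lambda$ is the total space of $\mathscr N^*$, and $\det\mathscr N=\LL_{\delta+2k\rho}$.

Apply Proposition \ref{affine} to the group $G^{k+1}$ and the weight
\[
\mu=(\lambda-\rho,\,-\rho,\,\dots,\,-\rho).
\]
The hypothesis holds because $\lambda$ is dominant. The restriction of $\LL_\mu$ to $Y$ is $\LL_{\lambda-(k+1)\rho}$, so $\det\mathscr N\otimes\LL_\mu=\vartheta\otimes\LL_\lambda$. For $i>0$ we obtain
\[
H^i(\Lambda,\ \vartheta\otimes\LL_\lambda)=H^i(Y,\ \Sym\mathscr N\otimes\det\mathscr N\otimes\LL_\mu)=0.
\]
The last claim of the theorem follows from the case $\lambda=0$ and Lemma \ref{dual}. \qed

\subsection{Proof of Theorem \ref{C}}\label{pfC}
Take $k=0$ and $E=\g\oplus\ft$, where $G$ acts trivially on the second summand. Let
\[
E'=\{(x,\bar x)\mid x\in\fb\}.
\]
This is a $B$-submodule of $E$, and $\delta=2\rho$.

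Fix a nondegenerate invariant symmetric form on $\g$. Identify $E^*$ with $E$ by the pairing $\langle(x,s),(y,s')\rangle=\langle x,y\rangle-\langle s,s'\rangle$. For $x,y\in\fb$ we have $\langle x,y\rangle=\langle\bar x,\bar y\rangle$, so $E'$ is isotropic. Since $2\dim E'=\dim E$, we get $E'^\perp=E'$.

With these choices, $\Lambda=\tG$, $V=\GG\times\TT$, $p=\pi$ and $\vartheta=\LL_\rho$. A weight $\lambda$ is regular dominant exactly when $\lambda-\rho$ is dominant. So (i) follows from Theorem \ref{D}.

The map $\tG\to\YY_1$ is birational by \S\ref{small}. The map $\tG\to\GG^\fb$ is proper, and it is birational by Lemma \ref{model}: an \'etale covering of degree $\#W$ with $\#W$ irreducible components is birational on each component. Lemma \ref{dual}, applied to these two maps, gives (ii).

Finally, apply Lemma \ref{restrict} to the smooth morphism $\tG\to\TT$. The $\C[\TT]$-module $\Gamma(\tG,\LL_\rho)$ is nonnegatively graded, and its $\operatorname{Tor}_1$ with $\C$ vanishes. Therefore it is free, which proves (iii). \qed

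\subsection{Proof of Corollaries \ref{null} and \ref{char}}\label{pfcor}

\begin{proof}[Proof of Corollary \ref{null}]
Take $E'=E^T\oplus E^{>0}$. Since $\tau$ is generic, we have $E'^\perp=(E^*)^{>0}$. The group $B$ acts trivially on $E'/E^{>0}$. So there is a smooth morphism $\Lambda\to E'/E^{>0}$, whose zero fiber is $Z=G\times_BV^{>0}$.

The normal bundle of $Z$ in $\Lambda$ is trivial, hence $\vartheta|_Z$ is a square root of $\kk_Z$. It has no higher cohomology, by Theorem \ref{D} and Lemma \ref{restrict}. The first claim now follows from Lemma \ref{dual}.

For the second claim take $E=0$ and $k=d$. Then $Z=\tN_d$, and its image is $\NN_d$. The map $\tN_d\to\NN_d$ is birational, since a regular nilpotent element lies in a unique Borel subalgebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
Take $E=0$ and $k=2$ in Theorem \ref{D}. Then $\Lambda=\tN_2$ and $\vartheta=\LL_\rho$. So for regular dominant $\lambda$, the bundle $\LL_\lambda$ has no higher cohomology on $\tN_2$.

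Its direct image on $\bb$ is associated with the bigraded $B$-module $\Sym(\g/\fb)\otimes\Sym(\g/\fb)\otimes\C_\lambda$. This module has character $\sum_\gamma P_{q,t}(\gamma)e^{\lambda+\gamma}$. By Bott's theorem, $m_\mu^\lambda(q,t)$ is the bigraded multiplicity of the irreducible $G$-module of highest weight $\mu$ in the Euler characteristic. By the vanishing, it is the multiplicity of that module in $\Gamma(\tN_2,\LL_\lambda)$. This proves (i).

The graded module $\Gamma=\Gamma(\tN_2,\LL_\rho)$ is Cohen--Macaulay of dimension $\dim\tN_2=3N$. So its Hilbert series is $H(q)=h(q)/(1-q)^{3N}$, where $h$ is the Hilbert series of the quotient of $\Gamma$ by a linear system of parameters. In particular, $h$ has nonnegative coefficients. Its constant term is $\dim\Gamma(\bb,\LL_\rho)=2^N$.

The vector bundle $\tN_2\to\bb$ has rank $2N$, so a constant volume form along its fibers has degree $2N$. The duality of Lemma \ref{dual} therefore identifies the graded canonical dual of $\Gamma$ with $\Gamma(-2N)$. The Hilbert series of that dual is $(-1)^{3N}H(q^{-1})$, see \cite[\S4.4]{BH}. Hence $q^{3N}h(q^{-1})=q^{2N}h(q)$. This says that $h$ is palindromic of degree $N$, and (ii) follows.
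\end{proof}

{\small
\begin{thebibliography}{BW}

\bibitem[BW]{BW} A. Bj\"orner, V. Welker, \emph{Complexes of directed graphs}. SIAM J. Discrete Math. \textbf{12} (1999), 413--424.

\bibitem[Br]{Br} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}. Invent. Math. \textbf{113} (1993), 1--20.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}. Revised edition, Cambridge University Press, 1998.

\bibitem[CZ]{CZ} J.-Y. Charbonnel, M. Zaiter, \emph{On the commuting variety of a reductive Lie algebra and other related varieties}. arXiv:1204.0377.

\bibitem[DV]{DV} D. Davis, K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}. arXiv:2309.13215.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathscr D$-module, and principal nilpotent pairs}. Duke Math. J. \textbf{161} (2012), 2023--2111. Numbering refers to arXiv:1108.5367.

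\bibitem[He]{He} W. Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}. Math. Ann. \textbf{223} (1976), 249--252.

\bibitem[Jo]{Jo} A. Joseph, \emph{On a Harish-Chandra homomorphism}. C. R. Acad. Sci. Paris \textbf{324} (1997), 759--764.

\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}. Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[SY]{SY} J. Sempliner, X. Yang, \emph{On the normality of the commuting scheme}. arXiv:2609.27360.

\bibitem[VX]{VX} K. Vilonen, T. Xue, \emph{The null-cone and cohomology of vector bundles on flag varieties}. Represent. Theory \textbf{20} (2016), 482--498.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}. Cambridge University Press, 2003.

\end{thebibliography}
}

\end{document}
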